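\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
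\newtheorem{ques}[thm]{Question}

\title{Automorphisms and Quotients of Modular Curves modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

Fix a prime $p\geq5$, and put $q=p^2$ and $k=\overline{\F}_p$. For $N$ prime to $p$, write $X(N)$ for the connected modular curve of full level $N$ over $k$. For a congruence subgroup $\Gamma\subseteq\PSL_2(\Z)$ of level $N$, write $X_\Gamma$ for the corresponding quotient of $X(N)$; it is the reduction of the usual complex curve. Let $\cF$ be the union of the fields $k(X(N))$. We call a $k$-automorphism $\gamma$ of $\cF$ \emph{modular} if the elliptic curves with invariants $j$ and $\gamma j$ are linked by an isogeny of degree prime to $p$. If $K\subset\cF$ is the function field of a curve over $k$, we set
\[\mu(K)=\frac{[k(X(N)):k(j)]}{[k(X(N)):K]}\]
for any $N$ with $K\subseteq k(X(N))$. Thus $\mu(k(X_\Gamma))$ is the index of $\Gamma$.

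A modular curve can acquire new automorphisms and new quotients when it is reduced modulo $p$. We show that this stops once $\mu$ is large.

\begin{thm}\label{mainthm}
There is an effective constant $\mu_0=\mu_0(p)$ with the following property. Let $K\subset\cF$ be the function field of a curve over $k$, with $\cF/K$ separable and $\mu(K)\geq\mu_0$. Then $\cF/K$ is Galois, its Galois group consists of modular automorphisms, and every $k$-automorphism of $K$ extends to a modular automorphism of $\cF$.
\end{thm}

The group $\PGL_2^+(\Z_{(p)})$ acts on $\cF$ by modular automorphisms, and in classical terms we obtain the following.

\begin{thm}\label{classical}
\begin{enumerate}
\item[(a)] If $\Gamma$ is a congruence subgroup of level prime to $p$ and index at least $\mu_0$, then every automorphism of $X_\Gamma$ is the reduction of one induced by the normalizer of $\Gamma$ in $\PGL_2^+(\Q)$. In particular, only finitely many modular curves of level prime to $p$ gain an automorphism modulo $p$.
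\item[(b)] Let $X(N)\to Y$ be a separable map onto a curve of genus $g\geq1+\mu_0/12$, where $N$ is any integer prime to $p$. Then $k(Y)$ is the fixed field of a subgroup of $\PGL_2^+(\Z_{(p)})$ that contains $\Gamma(N)$ with finite index.
\end{enumerate}
\end{thm}

The automorphism group in characteristic $p$ has been studied for the curves $X(N)$ \cite{Ritz,BCG} and for the hyperelliptic $X_0(N)$ \cite{KY}. As far as we know, part (a) is new already for $X_0(N)$ with $N$ prime, and no classification like (b) was known in characteristic $p$. We do not treat $p=2,3$, our constant depends on $p$, and we do not list the finitely many exceptions.

Section \ref{prelims} collects what we need about the Legendre family. In section \ref{rational} we show that correspondences of small degree on $X(N)$ are defined over $\F_q$. In section \ref{descent} we deduce that the Hasse invariant descends along any map of small degree. Section \ref{lifting} improves this from a statement modulo $p$ to a statement modulo every power of $p$, which produces isogenies, and the two theorems follow in section \ref{modular}. Section \ref{examples} gives examples, compares them with earlier work, and records a question.

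\section{Preliminaries}\label{prelims}

Curves are smooth and projective unless we say otherwise.

\subsection{From $k$ to $\F_q$}

Let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$, and let $H(\lambda)=\sum_i\binom{(p-1)/2}{i}^2\lambda^i$. The roots of $H$ modulo $p$ are the supersingular values of $\lambda$. They are simple and lie in $\F_q\setminus\{0,1\}$.

From now on $X=X(N)$, with $N\geq4$ even and prime to $p$. The map $\lambda:X\to\PP^1$ is tame, and it is \'etale outside $0,1,\infty$ \cite{Igusa59}. Let $v$ be its degree, $C$ the set of cusps of $X$, and $S$ the set of supersingular points. Then
\begin{equation}\label{basic}
2g_X-2+\#C=v,\qquad \#S=\frac{p-1}{2}\,v.
\end{equation}
We always use the following model of $X$, which is due to Ihara \cite{Ihara75}.

\begin{lem}\label{model}
There is a model of $X$ over $\F_q$ on which $\lambda$ and all points of $S$ are rational.
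\end{lem}
\begin{proof}
A supersingular $E_\lambda/\F_q$ has trace $0$, $\pm p$ or $\pm2p$, and its number of points is divisible by $4$. So the trace is $\pm2p$ and Frobenius is the scalar $\pm p$. Twist the action of the Galois group of $\F_q(\lambda)$ on $E_\lambda[N]$ by the constant field character that sends Frobenius to $p^{-1}$, and divide by $\pm1$. The resulting Galois cover splits at every supersingular point. It is therefore geometrically connected, and over $k$ it is $X$.
\end{proof}

By \eqref{basic} these curves are extremal for the next theorem, as Ihara observed \cite{Ihara81}.

\begin{thm}[\cite{DV}]\label{DV}
For each $\epsilon>0$ there is an effective constant $c=c(p,\epsilon)$ such that every geometrically connected curve $Y/\F_q$ has $\#Y(\F_q)\leq(1+\epsilon)(p-1)g_Y+c$.
\end{thm}

We will also use the isogeny theorem.

\begin{thm}[\cite{Zarhin}]\label{zarhin}
Let $L$ be a global field of characteristic $p$, and let $\ell\neq p$. The representation $V_\ell E$ of an elliptic curve $E/L$ is semisimple, and it determines $E$ up to isogeny.
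\end{thm}

\subsection{The canonical lift of Frobenius}

The modular equation between $\lambda(\tau)$ and $\lambda(p\tau)$ is a symmetric polynomial that satisfies Kronecker's congruence:
\[\Phi(x,y)=(y-x^p)(y^p-x)+p\Psi(x,y),\qquad \Psi\in\Z_{(p)}[x,y].\]
Note that $\Psi$ is symmetric too. Let $\cO$ be the $p$-adic completion of $\Z_p[\lambda]_{(p)}$. For a complete discrete valuation ring, a superscript $\ur$ denotes the completion of the maximal unramified extension. A lift of Frobenius extends uniquely to this ring, and the extension commutes with the Galois action. The following facts are due to Deligne, Dwork and Igusa.

\begin{thm}[{\cite{Dwork}, \cite{Igusa68}, \cite[Chapters 3, 4]{Katz}}]\label{dwork}
Division by the canonical subgroup is given by an element $\phi$ of the $p$-adic completion of $\Z_p[\lambda,1/(\lambda(1-\lambda)H)]$, with the following properties.
\begin{enumerate}
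\item[(a)] We have $\phi\equiv\lambda^p\bmod p$ and $\Phi(\lambda,\phi)=0$.
\item[(b)] The element $U=\phi'/p$ reduces to $u=(\lambda(1-\lambda))^{p-1}/H^2$.
\item[(c)] Let $\varphi$ be the lift of Frobenius to $\cO^{\ur}$ with $\varphi(\lambda)=\phi$. There is a unit $\omega\in\cO^{\ur}$ with $\varphi(\omega)U=\omega$. The Galois group of $\F_p(\lambda)$ acts on $\omega$ by a $\Z_p^\times$-valued character $\kappa$. Up to inversion, $\kappa$ is the square of the character on the \'etale $p$-adic Tate module of $E_\lambda$.
\item[(d)] At a supersingular point, $\kappa$ maps inertia onto $(\Z_p^\times)^2$. At all other points of $\PP^1$, cusps included, $\kappa$ is unramified.
\end{enumerate}
\end{thm}

To match (b) and (c) with the references, let $F={}_2F_1(\frac12,\frac12;1;\lambda)$. Differentiating $\phi(\lambda(\tau))=\lambda(p\tau)$ and using $d\lambda/d\tau=\pi i\lambda(1-\lambda)F^2$ gives
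\[U=\frac{\phi(1-\phi)}{\lambda(1-\lambda)}\cdot\frac{F(\phi)^2}{F(\lambda)^2}.\]
Here $F(\lambda)/F(\phi)$ is congruent to $H$, and up to sign it is the Frobenius of the unit root crystal.

The character $\kappa^{1-p}\bmod p^2$ has order $p$. Let $b=b(p)$ be the largest of its Swan conductors, and put
\[A=(q+1)(b+4p).\]

\subsection{The differential $\xi$}

Following Ihara \cite{Ihara74}, we view the square of the Hasse invariant as a $(p-1)$-fold differential,
\[\xi=\frac{(d\lambda)^{p-1}}{u}=H^2\left(\frac{d\lambda}{\lambda(1-\lambda)}\right)^{p-1}.\]
Its divisor on $X$ is $2S-(p-1)C$. Let $\cC$ denote the Cartier operator.

\begin{lem}\label{xi}
Every $(p-1)$st root $\eta$ of $\xi$ satisfies $\cC\eta=\eta$. At a point $s\in S$, with parameter $t=\lambda-\lambda(s)$, we have $\xi=(c_st^2+\cdots)(dt)^{p-1}$ with $c_s\in\F_p^\times$.
\end{lem}
\begin{proof}
Write $\phi=\lambda^p+pr$. Modulo $p$ we have $u\,d\lambda=\lambda^{p-1}d\lambda+dr$, so $\cC(u\,d\lambda)=d\lambda$. If $\eta=h\,d\lambda$, then $h=h^pu$, and so $\cC\eta=h\,d\lambda$.

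The equation $\Phi(\lambda,\phi)=0$ gives $r\equiv\Psi(\lambda,\lambda^p)/(\lambda-\lambda^q)$ modulo $p$. With $x=\lambda(s)\in\F_q$, the coefficient of $t^{-2}$ in $u=\lambda^{p-1}+r'$ is therefore $-\Psi(x,x^p)$. This equals $1/c_s$. It is its own $p$th power because $\Psi$ is symmetric.
\end{proof}

At a point of a curve with local parameter $t$, we extend $\ord$ to a valuation $\val$ on $k((t^{1/(p-1)}))$, and we put $\val(h\,dt/t)=\val(h)$. The formula for $\cC$ on power series shows that
\begin{equation}\label{cartier}
\val(\cC\alpha)\geq\val(\alpha)/p.
\end{equation}
In particular, a differential fixed by $\cC$ has $\val\geq0$.

\section{Small correspondences are defined over $\F_q$}\label{rational}

This section is devoted to the following lemma.

\begin{lem}\label{ratlem}
Let $D\subset X\times X$ be an irreducible, possibly singular, curve over $k$ whose two projections are separable of the same degree $e$. If $D$ is not defined over $\F_q$, then $v=O(p^4e)$, with an absolute implied constant.
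\end{lem}

We use Weil's positivity, as in the proof of Theorem \ref{DV}; see \cite{HP} for that point of view. Let $J$ be the Jacobian of $X$, let $\dagger$ be the Rosati involution on $\End(J)\otimes\Q$, and let $\Tr$ be the trace on $V_\ell J$. Then $\Tr(x^\dagger)=\Tr(x)$ and $\Tr(x^\dagger x)\geq0$. Let $\mathrm{Fr}$ be the $q$-Frobenius endomorphism of $X$ and put $\Pi=\mathrm{Fr}_*/p$, so that $\Pi^\dagger=\Pi^{-1}$. Since $S\subseteq X(\F_q)$, we have
\begin{equation}\label{frobtrace}
\Tr(\Pi^{\pm a})\leq p^a+p^{-a}-\frac{p-1}{2p^a}\,v\qquad(a\geq1).
\end{equation}

We say that an endomorphism is \emph{off-diagonal of degree $n$} if it is a sum of terms $\beta_*\alpha^*$, where $\alpha\neq\beta$ are separable maps from a connected curve onto $X$, and $\sum\deg\alpha=\sum\deg\beta=n$.

\begin{lem}\label{offdiag}
If $x$ is off-diagonal of degree $n$, then $\Tr(\Pi^ax)\leq n(p^a+p^{-a})$ for all $a\in\Z$.
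\end{lem}
\begin{proof}
By taking adjoints we may assume $a\geq0$. Then $\mathrm{Fr}^a\beta\neq\alpha$, by hypothesis if $a=0$ and by separability if $a>0$. The two maps thus have a nonnegative coincidence number, and the Lefschetz formula gives $\Tr(\mathrm{Fr}^a_*\beta_*\alpha^*)\leq\deg\alpha+q^a\deg\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ratlem}]
Let $D'=(\mathrm{Fr}\times\mathrm{Fr})(D)$ be the Galois conjugate of $D$, so $D'\neq D$. Let $\delta$ and $\delta'$ be the endomorphisms defined by $D$ and $D'$. Then $\Pi\delta=\delta'\Pi$. A composite of correspondences is given by the components of the normalized fiber product. Hence $\delta^\dagger\delta-e$ and $\delta\delta^\dagger-e$ are off-diagonal of degree $e^2-e$. Because $D'\neq D$, the product $\delta^\dagger\delta'$ is off-diagonal of degree $e^2$.

Put $y=1+\Pi+\Pi^2+\Pi^3$ and $M=yy^\dagger=\sum_{|a|\leq3}(4-|a|)\Pi^a$. Positivity for $x=(1+\Pi)\delta y$ says that
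\begin{equation}\label{positivity}
0\leq\Tr(\delta^\dagger\delta M)+\Tr(\delta^\dagger\Pi\delta M).
\end{equation}
By \eqref{frobtrace} and the inequality $2g_X\leq v+2$,
\[\Tr M\leq\left(4-(p-1)\Bigl(\frac3p+\frac2{p^2}+\frac1{p^3}\Bigr)\right)v+O(p^3)=\Bigl(1+\frac1p+\frac1{p^2}+\frac1{p^3}\Bigr)v+O(p^3).\]
So by Lemma \ref{offdiag}, the first term of \eqref{positivity} is at most $\frac54ev+O(p^3e^2)$.

In the second term we expand $M$. The summand with $a=0$ is
\[4\Tr(\Pi\delta\delta^\dagger)\leq4e\Tr\Pi+O(pe^2)\leq-\tfrac85ev+O(pe^2).\]
Each other summand is $(4-|a|)\Tr(\delta^\dagger\delta'\Pi^{a+1})$, which is at most $O(p^4e^2)$ by Lemma \ref{offdiag}. Therefore $\frac7{20}ev\leq O(p^4e^2)$.
\end{proof}

\section{$\xi$ descends}\label{descent}

Let $f_1,f_2:X\to Y$ be separable maps of the same degree $d$ onto a curve over $k$, and put $w=v/d$. We combine them into one map
\[f:X'=X\sqcup X\longrightarrow Y\]
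of degree $2d$. Let $P$ be its geometric generic fiber. This is a set of $2d$ points, on which the Galois group of $k(Y)$ has two orbits of size $d$. This section and the next prove the following.

\begin{thm}\label{isogenous}
There is an effective $w_0(p)$ such that, if $w\geq w_0(p)$, the elliptic curves $E_{\lambda(x)}$ for $x\in P$ are all geometrically isogenous.
\end{thm}

Fix $\epsilon>0$ with $(2+6A)\epsilon<\frac12$. We assume throughout that $w$ is large in terms of $p$ and $\epsilon$.

Let $Z$ be the normalization of $X'\times_YX'$, with projections $\pi_1,\pi_2$ to $X'$. Write $\lambda_i=\pi_i^*\lambda$ and $\xi_i=\pi_i^*\xi$. Each component of $Z$ is the normalization of a curve in $X\times X$ whose projections are separable of a common degree $e\leq d$. By Lemma \ref{ratlem}, every component is defined over $\F_q$. So the subalgebra
\[k(Y)=\{h\in k(X'):\pi_1^*h=\pi_2^*h\}\]
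is stable under $\Gal(k/\F_q)$. It follows that $Y$ and $f$ are defined over $\F_q$.

\subsection{Counting points}

Call a point of $X'$ \emph{special} if it is a cusp or a ramification point of $f$. Call $z\in Z(k)$ \emph{bad} if one of $\pi_1z,\pi_2z$ is special, or if exactly one of them is supersingular. Put
\[m(z)=1+\dd_1(z)+\dd_2(z),\]
where $\dd_i(z)$ is the different exponent of $\pi_i$ at $z$. The ramification indices of both $\pi_i$ at $z$ are at most $m(z)$.

Let $\Sigma$ be the set of points of $Z$ that are not bad and have supersingular images. These correspond to pairs of unramified supersingular points in one fiber of $f$, so they are rational over $\F_q$.

\begin{lem}\label{count}
We have $\#\Sigma\geq(1-2\epsilon)\cdot2(p-1)vd$ and $\sum_{z\text{ bad}}m(z)\leq8(p+1)\epsilon vd$.
\end{lem}
\begin{proof}
Riemann--Hurwitz gives $2g_Y-2\leq w$, while $\#Y(\F_q)\geq\#S/d=\frac{p-1}2w$. For large $w$, Theorem \ref{DV} turns these into
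\[2g_Y-2\geq(1-\epsilon)w,\qquad\#Y(\F_q)\leq(1+\epsilon)\frac{p-1}2w.\]
If $\mathfrak D$ is the different divisor of $f$, we get
\[\deg\mathfrak D+2\#C=2v-2d(2g_Y-2)\leq2\epsilon v.\]
So there are at most $2\epsilon v$ special points. At least $(p-1-2\epsilon)v$ supersingular points of $X'$ are then unramified, and they all map into $Y(\F_q)$. By Cauchy--Schwarz,
\[\#\Sigma\geq\frac{(p-1-2\epsilon)^2v^2}{\#Y(\F_q)}\geq(1-2\epsilon)\cdot2(p-1)vd.\]

For each $i$, at most $2(p-1)vd$ points $z$ have $\pi_iz$ supersingular. So at most $8(p-1)\epsilon vd$ points have exactly one supersingular image. At most $8\epsilon vd$ points have a special image. Finally, the different of $\pi_1$ divides $\pi_2^*\mathfrak D$, and symmetrically, so $\sum_z(\dd_1(z)+\dd_2(z))\leq8\epsilon vd$. We add these three bounds.
\end{proof}

Call a component $Z_0$ of $Z$ \emph{good} if
\[\#(\Sigma\cap Z_0)>A\sum_{z\in Z_0\text{ bad}}m(z).\]
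The first part of the next lemma is the counting argument that Ogg used in \cite{Ogg}.

\begin{lem}\label{good}
\begin{enumerate}
\item[(a)] Let $Z_0$ be good. Suppose that $h\in\F_q(Z_0)$ has poles only at bad points $z$, of order at most $(b+4p)m(z)$. Then $h$ is constant.
\item[(b)] Suppose that a Galois-invariant equivalence relation on $P$ holds for all pairs lying on good components. Then it holds for all pairs.
\end{enumerate}
\end{lem}
\begin{proof}
If $h$ is not constant, then $\#Z_0(\F_q)\leq(q+1)\deg h$, which contradicts goodness. This proves (a).

A component of degree $e$ over $X$ carries $ed$ of the $4d^2$ pairs in $P\times P$. It contains at most $e\#S=\frac{ed}{4d^2}\cdot2(p-1)vd$ points of $\Sigma$. By Lemma \ref{count}, the components that are not good contain at most $6A\epsilon\cdot2(p-1)vd$ points of $\Sigma$. Hence the good components carry a proportion at least $1-2\epsilon-6A\epsilon>\frac12$ of all pairs. Some equivalence class therefore has more than $d$ elements. There can be only one such class, so it is a union of Galois orbits, and so it is $P$.
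\end{proof}

\subsection{Comparing $\xi_1$ and $\xi_2$}

\begin{lem}\label{descends}
We have $\xi_1=\xi_2$ on all of $Z$. Moreover $\xi=f^*\xi_Y$ for a $(p-1)$-fold differential $\xi_Y$ on $Y$ whose poles have order at most $p-1$.
\end{lem}
\begin{proof}
The function $\xi_2/\xi_1$ is a unit away from the bad points. At a bad point, $|\ord_z\xi_i|\leq2(p-1)m(z)$. So on a good component, Lemma \ref{good}(a) gives $\xi_2=c^{p-1}\xi_1$ for some $c\in k^\times$. If $\eta$ is a root of $\xi_1$, then both $\eta$ and $c\eta$ are fixed by $\cC$, by Lemma \ref{xi}. Hence $c\in\F_p^\times$ and $\xi_1=\xi_2$ on that component.

By Lemma \ref{good}(b), $\xi$ takes the same value at all points of $P$. So $\xi_1=\xi_2$ everywhere, and $\xi$ descends. The Cartier operator commutes with separable pullback, so a root of $\xi_Y$ is fixed by $\cC$. The bound on the poles follows from \eqref{cartier}.
\end{proof}

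\subsection{The supersingular points of $Z$}

We can now control every supersingular point, including the bad ones.

\begin{lem}\label{sspoints}
Let $z\in Z(k)$. If $\pi_1z$ or $\pi_2z$ is supersingular, then $\pi_1$ and $\pi_2$ are tame at $z$. If both are supersingular, then $\pi_1$ and $\pi_2$ are \'etale at $z$, and $z$ is rational over $\F_q$.
\end{lem}
\begin{proof}
Let $y$ be the image of $z$ in $Y$, and put $a=\ord_y\xi_Y+p-1\geq0$. If $x\in f^{-1}(y)$ has ramification index $e$ and different exponent $\dd$, then
\[\ord_x\xi=ea+(p-1)(\dd-e).\]
The left side is at most $2$. If $f$ is wild at $x$, then $\dd\geq e\geq5$, so each term on the right is either $0$ or at least $4$. This forces $a=0$ and $\ord_x\xi=0$. Hence $f$ is tame at any supersingular $x$, and there the formula reads $ea=p+1$. In that case $a>0$, so $f$ is tame on the whole fiber. The first claim follows.

Now suppose that $s=\pi_1z$ and $s'=\pi_2z$ are both supersingular. They have the same ramification index $e=(p+1)/a$. Let $t$ and $t'$ be the parameters of Lemma \ref{xi}. Since $e$ is prime to $p$, the fiber product has exactly $e$ branches through $(s,s')$. They have the form $t'=\gamma t+\cdots$, with distinct nonzero $\gamma$. So both projections are \'etale at $z$. On the branch $z$, the equality $\xi_1=\xi_2$ gives $\gamma^{p+1}=c_s/c_{s'}\in\F_p^\times$. Thus $\gamma\in\F_q$, and the branch is fixed by $\Gal(k/\F_q)$.
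\end{proof}

\section{Lifting from $\F_p$ to $\Z_p$}\label{lifting}

Fix a good component $Z_0$, and put $L=\F_q(Z_0)$. Let $\kappa_i$ be the character of $\Gal(L^{\sep}/L)$ obtained by pulling back $\kappa$ along $\lambda_i$. Our aim is the following lemma.

\begin{lem}\label{kappa}
We have $\kappa_1=\kappa_2$.
\end{lem}

We will match the two canonical lifts of Frobenius one power of $p$ at a time. The rigidity behind this comes from Ihara's work on lifting a curve together with the graph of Frobenius and its transpose \cite{Ihara82}. Here $\lambda_1$ and $\lambda_2$ may be wildly ramified and may have different cusps. So we must work on an open curve, and bound the poles of the obstruction independently of the power of $p$.

Let $B$ be the set of bad points of $Z_0$ at which $\lambda_1$ and $\lambda_2$ are not both supersingular. It contains the points above the cusps, so $Z_0\setminus B$ is affine. Let $R$ be its coordinate ring over $\F_q$. By Lemma \ref{sspoints}, the two maps $\lambda_i:Z_0\setminus B\to\PP^1\setminus\{0,1,\infty\}$ are \'etale. They have the same supersingular points, and these points are rational.

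Let $\cR$ be the $p$-adically complete flat lift of $R$ that is formally \'etale over $\Z_p[\Lambda_1]$, where $\Lambda_1$ lifts $\lambda_1$. Let $\cR'$ be the completion of $\cR[1/H(\Lambda_1)]$. It has a unique lift of Frobenius $\varphi$ with $\varphi(\Lambda_1)=\phi(\Lambda_1)$. We show by induction on $n$ that $\lambda_2$ has a lift $\Lambda_2\in\cR$ with
\begin{equation}\label{induction}
\varphi(\Lambda_2)=\phi(\Lambda_2)+p^n\tilde\nu,\qquad\tilde\nu\in\cR'.
\end{equation}
For $n=1$ any lift works. Given \eqref{induction}, let $\nu\in L$ be the reduction of $\tilde\nu$, and put
\[\psi=\frac{d\nu}{u(\lambda_2)\,d\lambda_2}\in L.\]

\subsection{Poles at supersingular points}

\begin{lem}\label{simplepole}
On $Z_0\setminus B$, the function $\nu$ has at most simple poles, and $\psi$ is regular.
\end{lem}
\begin{proof}
Both functions are regular at the ordinary points, so let $z$ be supersingular. Let $W=W(\F_q)$, with Frobenius $\sigma$, and let $s\in W$ be the Teichm\"uller lift of $\lambda_1(z)$. Since $z$ is rational, the completion of $\cR$ at $z$ is $W[[T]]$, where $T=\Lambda_1-s$. Write $\Lambda_2=h(T)$, and put
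\[\cA=W[[T,T']]\big/\bigl(\Phi(s+T,s^p+T')\bigr),\qquad Q=\Phi\bigl(h(T),h^\sigma(T')\bigr)\in\cA.\]
Because $\Phi$ is symmetric and $\sigma^2=1$, there is a $\sigma$-semilinear involution $\theta$ of $\cA$ that exchanges $T$ and $T'$. It fixes $Q$.

Let $\cE$ be the $p$-adic completion of $W((T))$. Define a $W[[T]]$-algebra map $\iota:\cA\to\cE$ by $T'\mapsto\phi(s+T)-s^p$. The $\sigma$-semilinear map $W[[T]]\to\cE$ with $T\mapsto\iota(T')$ lifts Frobenius and agrees with $\varphi$ on $\Lambda_1$. It therefore agrees with $\varphi$ on $\cR$. Hence
\begin{equation}\label{taylor}
\iota(Q)=\Phi\bigl(\Lambda_2,\varphi(\Lambda_2)\bigr)\equiv p^n(\lambda_2^q-\lambda_2)\nu\pmod{p^{n+1}},
\end{equation}
where we have expanded around the root $\phi(\Lambda_2)$ of $\Phi(\Lambda_2,\cdot)$.

Now $\cA/p=\F_q[[T,T']]/\bigl((T'-T^p)(T'^p-T)\bigr)$ is reduced, and $\iota$ and $\iota\theta$ reduce to the restrictions to its two branches. So $(\iota,\iota\theta):\cA\to\cE\times\cE$ is injective modulo $p$. The image of $Q$ is divisible by $p^n$, and $\cE$ has no $p$-torsion. Dividing by $p$ repeatedly, we find $Q\in p^n\cA$. By \eqref{taylor}, the function $(\lambda_2^q-\lambda_2)\nu$ is then regular at $z$.

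So $\nu$ has at most a simple pole at $z$, and $d\nu/d\lambda_2$ has at most a double pole. Since $1/u(\lambda_2)$ has a double zero, $\psi$ is regular.
\end{proof}

\subsection{Poles at $B$}

\begin{lem}\label{AS}
If $n=1$, then $\psi=0$. If $n\geq2$, there is $h\in L^{\sep}$ with $h^p-h=\psi$ and
\[(\kappa_2/\kappa_1)(\gamma)\equiv1+p^{n-1}(\gamma h-h)\pmod{p^n}\qquad\text{for all }\gamma\in\Gal(L^{\sep}/L).\]
\end{lem}
\begin{proof}
Put $\rho=d\Lambda_2/d\Lambda_1$, which is a unit. Differentiating \eqref{induction} and dividing by $p$ gives
\begin{equation}\label{chain}
\varphi(\rho)\,U(\Lambda_1)\equiv\rho\,U(\Lambda_2)\,(1+p^{n-1}\psi)\pmod{p^n}.
\end{equation}
For $n=1$ this says $1+\psi=\xi_2/\xi_1$, and Lemma \ref{descends} applies.

Let $n\geq2$, and let $\cO_L$ be the completed localization of $\cR$ at $p$. For $i=1,2$, the substitution $\lambda\mapsto\Lambda_i$ extends to a map $\cO^{\ur}\to\cO_L^{\ur}$. By \eqref{induction}, both maps commute with $\varphi$ modulo $p^n$. Let $\omega_i$ be the image of $\omega$. Then $\varphi(\omega_i)U(\Lambda_i)\equiv\omega_i\bmod p^n$, and the Galois group acts on $\omega_i$ by $\kappa_i$.

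So the Galois group acts on $t=\rho\,\omega_2/\omega_1$ by $\kappa_2/\kappa_1$, and \eqref{chain} becomes
\[\varphi(t)\equiv t\,(1+p^{n-1}\psi)\pmod{p^n}.\]
The $\varphi$-invariants of $\cO_L^{\ur}/p^{n-1}$ are $\Z/p^{n-1}$. Thus $t\equiv t_0(1+p^{n-1}h)\bmod p^n$ with $t_0\in\Z_p^\times$ and $h\in L^{\sep}$. This $h$ has both properties.
\end{proof}

The lemma determines $\psi$ only modulo elements of the form $h^p-h$, which can have large poles. The exactness of $d\nu$ removes this ambiguity.

\begin{lem}\label{poles}
Let $z\in B$, and suppose that the Artin--Schreier character defined by $\psi$ has Swan conductor at most $c$ at $z$. Then $\psi$ has a pole of order at most $c+3p\,m(z)$ at $z$.
\end{lem}
\begin{proof}
In the completion of $k(Z_0)$ at $z$, write $\psi=h^p-h+\psi_0$ with $\val(\psi_0)\geq-c$. Let $\eta=\alpha\,d\lambda_2$ be a root of $\xi_2$. Then
\[0\leq\val(\eta)=1+\frac{\ord_z\xi_2}{p-1}\leq3m(z).\]
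Since $\alpha=\alpha^pu(\lambda_2)$, the differential $\psi\eta=\alpha^p\,d\nu$ is exact. Together with $\cC\eta=\eta$, this gives
\begin{equation}\label{exact}
0=\cC(\psi\eta)=h\eta-\cC(h\eta)+\cC(\psi_0\eta).
\end{equation}
If $\val(h\eta)<0$, then $\val(\cC(h\eta))>\val(h\eta)$ by \eqref{cartier}, and so $\val(h\eta)=\val(\cC(\psi_0\eta))\geq-c/p$. In every case, then, $\val(h)\geq-c/p-3m(z)$. The lemma follows.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Lemma \ref{kappa}]
Suppose that $\psi=0$ at stage $n$. Then $d\nu=0$, so $\nu=a^p$ for some $a\in L$. By Lemma \ref{simplepole}, $a$ has no poles outside $B$, so it has a lift $\tilde a\in\cR$. Since $\phi'\equiv0\bmod p$, the element $\Lambda_2-p^n\tilde a$ satisfies \eqref{induction} with $n+1$ in place of $n$. If $n\geq2$, Lemma \ref{AS} also gives $\kappa_1\equiv\kappa_2\bmod p^n$. So it is enough to prove that $\psi=0$ at every stage. By the first equality in \eqref{exact}, it is even enough to prove that $\psi$ is constant.

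The stage $n=1$ is part of Lemma \ref{AS}.

Let $n=2$. By Lemma \ref{AS}, the character defined by $\psi$ is $(\kappa_2/\kappa_1)^{1-p}\bmod p^2$. At a point $z\in B$, the character $\kappa_i$ is unramified unless $\lambda_i(z)$ is supersingular. In that case $\lambda_i$ has ramification index at most $m(z)$. So the Swan conductor at $z$ is at most $b\,m(z)$. Lemmas \ref{simplepole}, \ref{poles} and \ref{good}(a) show that $\psi$ is constant.

We now know that $\kappa_1\equiv\kappa_2\bmod p^2$. Suppose that $\lambda_1(z)$ is supersingular for some $z\in B$. Then $\lambda_2(z)$ is not, so $\kappa_2$ is unramified at $z$. But $\lambda_1$ is tame at $z$ by Lemma \ref{sspoints}, so $\kappa_1\bmod p^2$ is wildly ramified at $z$ by Theorem \ref{dwork}(d). This is a contradiction, and the same holds with the indices exchanged. Hence $\kappa_1$ and $\kappa_2$ are unramified at every point of $B$.

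For $n\geq3$ we may therefore take $c=0$ in Lemma \ref{poles}. Lemmas \ref{simplepole} and \ref{good}(a) again show that $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogenous}]
By Lemma \ref{kappa} and Theorem \ref{dwork}(c), the unit roots of $E_{\lambda_1}$ and $E_{\lambda_2}$ agree up to sign at almost all closed points of $Z_0$. So do their traces of Frobenius. By Chebotarev, the characters $t_1,t_2$ of their $\ell$-adic representations satisfy $t_1^2=t_2^2$ on the Zariski closure of the Galois image in $\GL_2\times\GL_2$. The identity component is irreducible and $t_1(1)=t_2(1)=2$, so $t_1=t_2$ on it. By Theorem \ref{zarhin}, the two curves are isogenous over a finite extension of $L$.

This holds on every good component. Isogeny is a Galois-invariant equivalence relation on $P$, so Lemma \ref{good}(b) finishes the proof.
\end{proof}

\section{From isogenies to modular automorphisms}\label{modular}

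\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $\mu_0=6w_0(p)$, where we may assume $w_0\geq1$. Choose $X=X(N)$ with $K\subseteq k(X)$, and put $d=[k(X):K]$. Then $v/d=\mu(K)/6\geq w_0$. Note that $K^{\sep}=\cF^{\sep}$. Let $\gamma$ be any $k$-automorphism of this field with $\gamma K=K$. All three assertions follow once we show that $\gamma$ preserves $\cF$ and is modular on it.

Let $f_1$ be the map given by the inclusion $K\subseteq k(X)$. Let $f_2$ be the map given by $\gamma^{-1}:K\to K\subseteq k(X)$. The inclusion $k(X)\subset K^{\sep}$ is a geometric generic point of $f_1$, and the restriction of $\gamma$ to $k(X)$ is one of $f_2$. By Theorem \ref{isogenous}, the curves with invariants $j$ and $\gamma j$ are isogenous.

Factor an isogeny between them as one of degree prime to $p$, ending at a curve with invariant $j'$, followed by one of $p$-power degree. Then $\gamma j=j'^{\,p^r}$ for some $r\in\Z$. The field $K^{\sep}$ is separable over both $k(j')$ and $k(\gamma j)$, so $r=0$. Thus there is an isogeny of degree prime to $p$.

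Finally, $\cF$ is the smallest separable extension of $k(j)$ over which some elliptic curve with invariant $j$ has all its prime-to-$p$ torsion rational. The quotient of that curve by a finite subgroup of order prime to $p$ is defined over $\cF$, and it also has rational prime-to-$p$ torsion. Hence $\gamma\cF\subseteq\cF$. The same applies to $\gamma^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Let $G$ be the group of $g\in\GL_2(\A_f^p)$ whose determinant is a positive element of $\Z_{(p)}^\times$, modulo the scalars $\Z_{(p)}^\times$. This group acts by prime-to-$p$ isogenies on the tower of connected modular curves over $W(k)$, and it acts faithfully on each fiber (see \cite{DR}). The group $\Gal(\cF/k(X_\Gamma))$ is the closure $\overline\Gamma$ of $\Gamma$ in $G$.

Every modular automorphism $\gamma$ lies in $G$. To see this, let $(E,\alpha)$ be the universal curve over $\cF$, with its basis $\alpha$ of the prime-to-$p$ Tate module. An isogeny $E\to\gamma E$ of degree $n$ prime to $p$ carries $\alpha$ to $\gamma(\alpha)\circ g$ for some $g\in\GL_2(\A_f^p)$. The Weil pairing gives $\det g=n$, and $\gamma$ is the action of $g^{-1}$. Also, by strong approximation, every coset of $\overline\Gamma$ in $G$ meets $\PGL_2^+(\Z_{(p)})$, and $\overline\Gamma\cap\PGL_2^+(\Z_{(p)})=\Gamma$.

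For (a), Theorem \ref{mainthm} extends an automorphism of $X_\Gamma$ to an element of $G$, and this element normalizes $\overline\Gamma$. After multiplying by an element of $\overline\Gamma$, we may assume that it lies in $\PGL_2^+(\Z_{(p)})$. It then normalizes $\Gamma$ and gives the required lift. The last sentence of (a) holds because $\PSL_2(\Z)$ has finitely many subgroups of each index.

For (b), Riemann--Hurwitz gives $\mu(k(Y))\geq12(g-1)\geq\mu_0$. So $\Gal(\cF/k(Y))$ is a subgroup of $G$ that contains $\overline{\Gamma(N)}$ with finite index. Its intersection with $\PGL_2^+(\Z_{(p)})$ is dense in it, and is the group we want.
\end{proof}

\section{Examples}\label{examples}

We now apply Theorem \ref{classical} to the curves $X_0(N)$.

\subsection{Squarefree level}

\begin{lem}\label{squarefree}
Let $N\geq\mu_0(p)$ be squarefree and prime to $p$, with $r$ prime factors. Then $\Aut(X_0(N)_k)$ is the group $(\Z/2\Z)^r$ of Atkin--Lehner involutions.
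\end{lem}
\begin{proof}
For squarefree $N$, these involutions make up the normalizer of $\Gamma_0(N)$ modulo $\Gamma_0(N)$ \cite{AL}. They remain distinct modulo $p$ because $G$ acts faithfully on $\cF$. Now apply Theorem \ref{classical}(a).
\end{proof}

In characteristic $0$, the groups $\Aut(X_0(N))$ were determined by Kenku and Momose \cite{KM}, with the levels $63$ and $108$ settled by Elkies \cite{Elkies} and Harrison \cite{Harrison}. That method applies the Eichler--Shimura relation at an auxiliary prime to an automorphism defined over a number field. It does not apply to an automorphism that exists only modulo $p$.

Some lower bound on the level is needed. The hyperelliptic involution of $X_0(37)$ is not modular even in characteristic $0$ \cite{Ogg}. Kontogeorgis and Yang \cite{KY} find hyperelliptic $X_0(N)$ whose groups grow at particular primes. In characteristic $3$, Adler \cite{Adler} found an action of the Mathieu group $M_{11}$ on $X(11)$.

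\subsection{Prime level}

\begin{lem}\label{primelevel}
Let $N\neq p$ be prime, and let $X_0(N)_k\to Y$ be a separable map of degree $d$, with $1<d\leq(N+1)/\mu_0(p)$. Then the map is the quotient by $w_N$.
\end{lem}
\begin{proof}
As in the proof of Theorem \ref{classical}(b), the field $k(Y)$ is the fixed field of a group $\Gamma'\subset\PGL_2^+(\Q)$ that contains $\Gamma_0(N)$ with index $d$. For each prime $\ell$, this group stabilizes a vertex or an edge of the tree of $\PGL_2(\Q_\ell)$. For $\ell\neq N$, the group $\Gamma_0(N)$ stabilizes only one vertex and no edge. For $\ell=N$, it stabilizes only one edge and its two ends. So $\Gamma'$ lies either in $\langle\Gamma_0(N),w_N\rangle$ or in one of two conjugates of $\PSL_2(\Z)$. In each of the latter, $\Gamma_0(N)$ is maximal of index $N+1$. Since $d<N+1$, we are in the first case.
\end{proof}

Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen \cite{BGGP} studied which curves over $\Q$ are dominated by modular curves. They conjectured that there are finitely many of each genus at least $2$. Theorem \ref{classical}(b) identifies the dominated curves in characteristic $p$, for level prime to $p$ and large genus. It says nothing about small genus.

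\begin{ques}
Does Theorem \ref{mainthm} hold for $p=2$ and $p=3$? Can $\mu_0$ be chosen independently of $p$?
\end{ques}

For $p=2,3$, even the map $X\to X(1)$ is wild at the supersingular points, so Lemma \ref{sspoints} would need a different proof. A uniform constant would need a new idea, because the supersingular points no longer make up most of $X(\F_q)$ once $p$ is larger than the genus.

\end{document}
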